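\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}
\title{Partitions into $k$-clique isolating sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Borg, Fenech and Kaemawichanurat proved that a connected graph $G$ with $n \geq k+1$ vertices has a set of at most $\frac{n}{k+1}$ vertices whose closed neighbourhood meets every $k$-clique, unless $k=2$ and $G$ is a $5$-cycle. Zhang, Yang and Jin conjectured that, for $k \geq 3$, the vertex set can even be partitioned into $k+1$ sets whose closed neighbourhoods each meet every $k$-clique. We prove this conjecture in a stronger form and at every distance $d \geq 1$: if $G$ is connected and $n \geq k+d$, then its vertex set can be partitioned into $k+d$ sets such that deleting the vertices within distance $d$ of any one of them leaves a $(k-1)$-colourable graph, unless $k=2$ and $G$ is a $(2d+3)$-cycle. The number $k+d$ is best possible, and so is the resulting bound $\lfloor \frac{n}{k+d} \rfloor$ on the distance-$d$ $k$-clique isolation number. We also show that every graph has $k$ disjoint vertex sets whose closed neighbourhoods each meet every subgraph of minimum degree at least $k-1$.
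\end{abstract}

\section{Introduction}
Throughout, $k$, $d$ and $n$ are positive integers, $[n] = \{1, \dots, n\}$, and $\mathbb{Z}_n$ is the set of integers modulo $n$. Graphs are finite and simple. We write $V(G)$, $E(G)$, $\Delta(G)$ and $\chi(G)$ for the vertex set, edge set, maximum degree and chromatic number of a graph $G$; the graph with no vertices has chromatic number $0$. For $S \subseteq V(G)$, the subgraph induced by $S$ is $G[S]$, and $G-S = G[V(G) \backslash S]$. The set of vertices at distance at most $d$ from some vertex of $S$ is $N_G^d[S]$. We omit $d$ if $d = 1$, omit $G$ if it is understood, and write $v$ for $\{v\}$. A \emph{$k$-clique} is a complete graph on $k$ vertices, and $K_{1,k}$ is the star with $k$ leaves.

Given a set $\mathcal{F}$ of graphs, a subset $D$ of $V(G)$ is an \emph{$\mathcal{F}$-isolating set of $G$} if no subgraph of $G-N[D]$ is a copy of a member of $\mathcal{F}$. This generalization of domination is due to Caro and Hansberg~\cite{CH}. We say that $D$ is a \emph{distance-$d$ $k$-clique isolating set of $G$} if $G-N^d[D]$ has no $k$-clique, and we let $\iota_d(G,k)$ be the minimum size of such a set. For $d=1$, we speak simply of a \emph{$k$-clique isolating set} and write $\iota(G,k)$.

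Let $G$ be a connected graph on $n$ vertices. Borg, Fenech and Kaemawichanurat~\cite{BFK} showed that
\begin{equation} \iota(G,k) \leq \frac{n}{k+1}, \label{BFKbound}
\end{equation}
the exceptions being the $k$-clique and, for $k=2$, the $5$-cycle. The case $k=1$ is due to Ore~\cite{Ore}, and the case $k=2$ to Caro and Hansberg~\cite{CH} and \.{Z}yli\'{n}ski~\cite{Zy}. The graphs attaining the bound have since been determined (see \cite{BG, CCZ}), and Borg extended it to uniform hypergraphs~\cite{Bhyp}. Borg~\cite{Breg} also showed that the same bound holds for isolating all graphs of chromatic number at least $k$, all regular graphs of degree at least $k-1$, and $K_{1,k}$.

For $k \leq 2$, there is a structural reason for (\ref{BFKbound}): if $n \geq k+1$ and $G$ is not an exception, then $V(G)$ can be partitioned into $k+1$ $k$-clique isolating sets. This was shown by Ore~\cite{Ore} for $k=1$, and by Boyer and Goddard~\cite{BG} for $k=2$. Zhang, Yang and Jin \cite[Conjecture~1.7]{ZYJ} conjectured that, for each $k \geq 3$, every connected graph other than a $k$-clique has such a partition (empty parts being allowed, so that the case $n \leq k$ is trivial). They proved this for $\Delta(G) \leq k$.

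At larger distances, Meir and Moon~\cite{MM} showed that $\iota_d(G,1) \leq \frac{n}{d+1}$ for $n \geq d+1$, and Zelinka~\cite{Ze} gave the corresponding partition. Recently, Borg and Kaemawichanurat~\cite{BK} showed that $\iota_2(G,2) \leq \frac{n}{4}$ if $n \geq 4$ and $G$ is not a $7$-cycle, and their results also give $\iota_2(G,3) \leq \frac{n}{5}$ for $n \geq 5$. In this paper, we prove the conjecture of Zhang, Yang and Jin, and we solve both the partition problem and the extremal problem for all $k$ and $d$.

The extremal graphs are similar to those in \cite{BFK, BK}. For $n \geq k+d$, take $\lfloor \frac{n}{k+d} \rfloor$ vertex-disjoint $k$-cliques, and attach to one vertex of each a path with $d$ new vertices. Add isolated vertices until there are $n$ vertices in all, and then add the edges of a path whose vertices are these isolated vertices and the free ends of the attached paths. Call the resulting connected graph $B_{n,k,d}$.

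Our main result is proved in Section~\ref{Proofsection}.

\begin{theorem} \label{main}
Let $G$ be a connected graph on $n \geq k+d$ vertices, and suppose that $G$ is not a $(2d+3)$-cycle if $k=2$. Then $V(G)$ can be partitioned into $k+d$ sets $D_1, \dots, D_{k+d}$ such that
\[ \chi(G - N^d[D_i]) \leq k-1 \quad \mbox{for each } i \in [k+d]. \]
In particular, each $D_i$ is a distance-$d$ $k$-clique isolating set of $G$.
\end{theorem}

The conjecture is the last assertion with $d=1$. The number of parts cannot be increased for any $n$, $k$ and $d$, because $B_{n,k,d}$ has a $k$-clique with only $k+d$ vertices within distance $d$ of it. The exception is needed, because a distance-$d$ $2$-clique isolating set of a $(2d+3)$-cycle has at least two vertices. Averaging over the parts extends (\ref{BFKbound}) to all distances and to arbitrary vertex weights.

\begin{cor} \label{corbound}
If $G$ is as in Theorem~\ref{main} and $w \colon V(G) \rightarrow [0,\infty)$, then some $D \subseteq V(G)$ satisfies $\chi(G-N^d[D]) \leq k-1$ and $\sum_{v \in D} w(v) \leq \frac{1}{k+d} \sum_{v \in V(G)} w(v)$. Moreover,
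\[ \iota_d(G,k) \leq \left\lfloor \frac{n}{k+d} \right\rfloor = \iota_d(B_{n,k,d},k). \]
\end{cor}
\textbf{Proof.} Let $D$ be a part of least weight. Unit weights give the upper bound, which also applies to $B_{n,k,d}$. In $B_{n,k,d}$, no vertex is within distance $d$ of two of the $\lfloor \frac{n}{k+d} \rfloor$ original cliques, so equality holds for this graph.~\hfill{$\Box$}
\\

In view of \cite{Breg}, one may ask whether the case $d=1$ of Theorem~\ref{main} extends to stars and to regular graphs. It does not extend to stars. For even $k \geq 10$, replace each edge of a triangle by $k/2$ internally disjoint paths of length $2$. A $\{K_{1,k}\}$-isolating set of this graph contains one of the three original vertices or two of the $3k/2$ others, so at most $3 + 3k/4 < k+1$ such sets are pairwise disjoint. For regular graphs, and indeed for all graphs of minimum degree at least $k-1$, we come within one part of the conceivable optimum $k+1$. The following is proved in Section~\ref{Proofsection2}.

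\begin{theorem} \label{second}
The vertex set of any graph $G$ is the union of $k$ pairwise disjoint (possibly empty) sets $D_1, \dots, D_k$ such that, for each $i \in [k]$, $G-N[D_i]$ has no subgraph of minimum degree at least $k-1$.
\end{theorem}

As stated, Theorem~\ref{second} is best possible, since $G$ may be a $k$-clique. We have not been able to decide whether $k+1$ sets are always possible for the other connected graphs when $k \geq 3$. For $k=3$, this is a second conjecture of Zhang, Yang and Jin \cite[Conjecture~1.8]{ZYJ}, which asks for four disjoint sets that each isolate all cycles. Theorem~\ref{main} gives four that each isolate all odd cycles.

The proof of Theorem~\ref{main} uses cyclically ordered colours and gives almost every vertex a neighbour of the next colour. Proper colourings of this kind are a known tool for finding colourful paths (see \cite{BB, BR}). Boyer and Goddard~\cite{BG2} used cyclic shifts of three colours to bound the independent isolation number of a $3$-colourable graph, confining the failure to a single vertex. Here the colourings need not be proper, and most of the work lies in dealing with the last few vertices.

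\section{Proof of Theorem~\ref{main}} \label{Proofsection}

Throughout this section, $q = k+d$ and $G$ is a connected graph on $n \geq q$ vertices. We first establish four lemmas, the second of which settles the conjecture.

A \emph{colouring} of a set of vertices is a function $c$ from that set to $\mathbb{Z}_q$. It is \emph{proper on $S$} if no two adjacent vertices of $S$ have the same colour. A vertex $v$ \emph{sees $j$ within distance $t$} if some vertex of $N^t[v]$ has colour $j$. A coloured vertex $v$ is \emph{$t$-ascending} if it sees $c(v)+s$ within distance $s$ whenever $1 \leq s \leq t$. Every coloured vertex is $0$-ascending, and a $t$-ascending vertex remains so when further vertices are coloured.

For a colouring $c$ of $V(G)$ and $i \in \mathbb{Z}_q$, let $U_i$ be the set of vertices that do not see $i$ within distance $d$. We call $c$ \emph{good} if $\chi(G[U_i]) \leq k-1$ for each $i$. It suffices to find a good colouring: its colour classes form the required partition unless one of them is empty, in which case $\chi(G) \leq k-1$ and any partition into $q$ sets will do. If $v$ sees each of $c(v)+1, \dots, c(v)+d$ within distance $d$, and in particular if $v$ is $d$-ascending, then
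\begin{equation} v \in U_i \quad \mbox{implies} \quad c(v) \in \{i+1, \dots, i+k-1\}, \label{range}
\end{equation}
because $c(v)$ is then none of $i, i-1, \dots, i-d$.

\begin{lemma} \label{extend}
Let $c$ be a proper colouring of a subset $R$ of $V(G)$. If each component of $G-R$ has a vertex adjacent to a $(d-1)$-ascending vertex of $R$, then $c$ extends to $V(G)$ in such a way that every vertex outside $R$ is $d$-ascending and $c$ is proper on each $U_i$.
\end{lemma}
\textbf{Proof.} We colour the vertices outside $R$ one at a time, making each $d$-ascending. While uncoloured vertices remain, one of them, $v$, has a $(d-1)$-ascending neighbour $u$. Let $A$ be the set of colours already given to neighbours of $v$.

If $A = \mathbb{Z}_q$, then give $v$ any colour; $v$ is $d$-ascending and will belong to no $U_i$. Otherwise, let $s$ be the least positive integer with $c(u)-s \notin A$, and let $c(v) = c(u)-s$. Consider any $t \in [d]$. If $t \leq s$, then $c(v)+t \in A$. If $t > s$, then $u$ sees $c(v)+t = c(u)+t-s$ within distance $t-s$, so $v$ sees this colour within distance $t-s+1 \leq t$. Thus, $v$ is $d$-ascending.

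If two adjacent vertices end up with the same colour, then they are not both in $R$, and we had $A = \mathbb{Z}_q$ for the one coloured later. That vertex belongs to no $U_i$.~\hfill{$\Box$}

\begin{lemma} \label{distone}
If $d=1$ and $k \geq 3$, then $G$ has a good colouring.
\end{lemma}
\textbf{Proof.} Suppose not. All congruences are modulo $q = k+1$. As $d=1$, Lemma~\ref{extend} applies to any proper colouring of a non-empty set. Call a path $x_1 \dots x_p$ of $G$ \emph{admissible} if $x_sx_t \notin E(G)$ whenever $s \equiv t$; that is, if giving consecutive colours to its consecutive vertices yields a proper colouring. For such a path,
\begin{equation} x_sx_t \notin E(G) \quad \mbox{if $s < t$ and $t-s \equiv -1$.} \label{nochord}
\end{equation}
Indeed, otherwise we give colour $j$ to $x_j$ for $s \leq j \leq t$, all these vertices are $1$-ascending, and Lemma~\ref{extend} and (\ref{range}) yield a good colouring. Since every path on $q$ vertices is admissible, (\ref{nochord}) shows that $G$ has no $(k+1)$-cycle.

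Let $m$ be the largest number of vertices of an admissible path, and call an admissible path on $m$ vertices \emph{longest}. Let $P = x_1 \dots x_m$ be any longest path. Let $c(x_s) = s-m$ for each $s \in [m]$, and extend $c$ by Lemma~\ref{extend}. Every vertex other than $x_m$ is $1$-ascending, and $c(x_m) = 0$. Hence, for $i \neq 1$, neither $i$ nor $i-1$ occurs on $U_i$, so $\chi(G[U_i]) \leq k-1$. Also, only the colours $2, \dots, k$ occur on $U_1 \backslash \{x_m\}$. As $c$ is not good, $x_m \in U_1$ and the component $H$ of $G[U_1]$ containing $x_m$ is not $(k-1)$-colourable.
\medskip

\noindent \emph{Claim 1: $m \equiv -1$, $x_mx_1 \in E(G)$, and $x_2 \dots x_mx_1$ is a longest path.} Since $H$ cannot be properly coloured by changing the colour of $x_m$ to $2$, $x_m$ has a neighbour $z$ of colour $2$ in $H$. No neighbour of $z$ has colour $1$. Thus, $z$ lies on $P$, as otherwise $x_1 \dots x_mz$ is admissible, and $z$ has no predecessor on $P$. So $z = x_1$ and $1-m \equiv 2$. By (\ref{nochord}), $x_1$ has no neighbour $x_t$ with $t \equiv 0 \equiv m+1$, so $x_2 \dots x_mx_1$ is admissible. This proves the claim.
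\medskip

Call the cyclic sequence of the vertices of a longest path a \emph{ring}. By repeated use of Claim~1, consecutive vertices of a ring are adjacent, and reading a ring from any starting vertex gives a longest path.
\medskip

\noindent \emph{Claim 2: A vertex $y \notin V(P)$ that has a neighbour on $P$ has neighbours of all $q$ colours on $P$.} Suppose that $y$ has a neighbour of colour $j$ on $P$, and let $x_s$ be the last one. Number the vertices of the path $x_{s+1} \dots x_m x_1 \dots x_s y$ by $s+1, \dots, m+s+1$. This path is not admissible, but it becomes admissible when $y$ is removed. So $y$ has a neighbour $x_t$ whose number is congruent to $m+s+1 \equiv s$. The number of $x_t$ is $t$ if $t > s$, and $m+t \equiv t-1$ if $t \leq s$. By the choice of $s$, we have $t \leq s$ and $t \equiv s+1$. Thus, $y$ has a neighbour of colour $j+1$ on $P$, and the claim follows.
\medskip

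By Claim~2, $V(H) \subseteq V(P)$. Also, $m \geq q$, by Claim~2 if $V(P) \neq V(G)$, and because $n \geq q$ otherwise.
\medskip

\noindent \emph{Claim 3: For any two consecutive vertices $u$ and $v$ of a ring, the ring has at least $k-2$ other vertices $z$ such that moving $z$ to the position between $u$ and $v$ gives a ring.} Since $P$ was arbitrary, we may assume that the ring is that of $P$, $u = x_m$ and $v = x_1$. The colouring $c$ is proper on $V(H)$ and uses only $0, 2, 3, \dots, k$ there. As $V(H) \subseteq V(P) \cap U_1$, the only vertex of $H$ of colour $0$ is $x_m$, and the only one of colour $2$ is $x_1$. Let $j \in \{3, \dots, k\}$. Some vertex $z = x_s$ of $H$ of colour $j$ is adjacent to both $x_m$ and $x_1$, since otherwise each vertex of colour $j$ could be given colour $0$ or $2$, and $H$ would be $(k-1)$-colourable. As $z \in U_1$, changing the colour of $z$ to $1$ keeps $c$ proper on $V(P)$. After this change, the colours along the path $x_{s+1} \dots x_m z x_1 \dots x_{s-1}$ are consecutive, so this is a longest path. The $k-2$ choices of $j$ give the claim.
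\medskip

Now choose a ring and consecutive vertices $y_1, \dots, y_t$ of it such that $2 \leq t \leq k$, $y_1y_t \in E(G)$, and $t$ is as large as possible. Apply Claim~3 to $y_{t-1}$ and $y_t$. If one of the vertices $z$ is not among $y_1, \dots, y_t$, then $y_1, \dots, y_{t-1}, z, y_t$ are consecutive in a ring. This contradicts the choice of $t$ if $t < k$, and gives a $(k+1)$-cycle if $t = k$. So at least $k-2$ of $y_1, \dots, y_{t-2}$ can be moved. As $k \geq 3$, it follows that $t = k$ and that $y_1$ can be moved. Let $y_0$ precede $y_1$ in the ring. Since $m > k$, $y_0 \notin \{y_1, \dots, y_k\}$. Moving $y_1$ makes $y_0$ and $y_2$ consecutive, so $y_0y_2 \in E(G)$. But then $y_1y_0y_2 \dots y_ky_1$ is a $(k+1)$-cycle, a contradiction.~\hfill{$\Box$}
\\

A graph is \emph{$k$-critical} if its chromatic number is $k$ and its proper subgraphs are $(k-1)$-colourable. We use the standard facts that a graph of chromatic number at least $k$ has a $k$-critical subgraph, and that a $k$-critical graph is connected, has no cut vertex, and has minimum degree at least $k-1$. Given $R \subseteq V(G)$, we call a vertex $r$ of $R$ \emph{central} if $R \subseteq N^d[r]$.

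\begin{lemma} \label{seed}
Let $X \subseteq R \subseteq V(G)$, where $|R| = q$ and $G[R]$ is connected. If each $k$-critical subgraph of $G$ that meets $X$ contains a central vertex, and each component of $G-X$ contains at most one vertex of $R$, then $G$ has a good colouring.
\end{lemma}
\textbf{Proof.} Give distinct colours to the vertices of $R$. Consider a component $C$ of $G-X$. Let $r$ be the vertex of $R$ in $C$ if there is one, and a vertex of $X$ with a neighbour in $C$ otherwise. List $R$ as $r_0 = r, r_1, \dots, r_{q-1}$ in order of distance from $r$ in $G[R]$, and temporarily rename the colours so that $r_s$ has colour $s$. Then, $r$ is $d$-ascending. Apply Lemma~\ref{extend} to $G[R \cup V(C)]$. All vertices of $C$ are now $d$-ascending, so, by (\ref{range}), those that do not see a given colour within distance $d$ induce a $(k-1)$-colourable graph. This property is kept when the original names of the colours are restored.

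Do this for each $C$. Central vertices belong to no $U_i$, so a $k$-critical subgraph of $G[U_i]$ would avoid $X$ and hence lie in a single component $C$, which is impossible.~\hfill{$\Box$}

\begin{lemma} \label{diam}
If $e \in [d]$, $B \subseteq V(G)$, $|B| \geq k+e$, $G[B]$ is connected, and every two vertices of $B$ are at distance at most $e$ in $G$, then $G$ has a good colouring.
\end{lemma}
\textbf{Proof.} By repeatedly deleting a leaf of a spanning tree of $G[B]$, we may assume that $|B| = k+e$. Add $d-e$ vertices to $B$ one at a time, each adjacent to a vertex already present. Each addition increases the largest distance by at most $1$, so all vertices of the resulting set $R$ are central. Apply Lemma~\ref{seed} with $X = R$.~\hfill{$\Box$}
\\
\\
\textbf{Proof of Theorem~\ref{main}.} For $d=1$, the result is given by the partition theorems of Ore~\cite{Ore} and of Boyer and Goddard~\cite{BG} stated in the introduction if $k \leq 2$, and by Lemma~\ref{distone} if $k \geq 3$. Suppose $d \geq 2$. If $\Delta(G) \geq k+1$, then we apply Lemma~\ref{diam} with $e=2$ to a vertex and $k+1$ of its neighbours. Suppose $\Delta(G) \leq k$. Since $G$ is connected and $n \geq 3$, we have $k \geq 2$.
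\\
\\
\emph{Case 1: $k=2$.} Then, $G$ is a path or a cycle. If $G$ is a path, then give consecutive colours to consecutive vertices. The vertices within distance $d$ of any edge include $d+2$ consecutive ones, so the colouring is good. Suppose that $G$ is a cycle. The intervals $[a(d+2), a(2d+2)]$ with $a = 1, 2, \dots$ contain every integer from $d+2$ onwards except $2d+3$. Thus, $G$ can be split into arcs, each having between $d+2$ and $2d+2$ vertices. Going round the cycle, colour the first $q$ vertices of each arc $1, \dots, q$ in order, and colour the rest arbitrarily. Each colour recurs after at most $2d+2$ steps, so each $U_i$ is an independent set.
\\
\\
\emph{Case 2: $k \geq 3$ and $G$ has no $k$-clique.}\medskip
\\
\emph{Subcase 2.1: $k=3$.} If $G$ has a $(2e+1)$-cycle with $e \leq d$, then $e \geq 2$, so $2e+1 \geq k+e$ and Lemma~\ref{diam} applies. Suppose that $G$ has no such cycle. Fix a vertex $v$, let $L_t$ be the set of vertices at distance $t$ from $v$, and let $R = N^d[v]$ and $W = \bigcup_{t \geq d} L_t$. The sets $L_0, \dots, L_d$ are independent, so giving colour $-t$ to $L_t$ for $0 \leq t \leq d$ is a proper colouring of $R$. The vertices of $L_d$ are $d$-ascending, so we can extend the colouring by Lemma~\ref{extend}. Let $i \in \mathbb{Z}_q$. By (\ref{range}), $c$ is a proper $2$-colouring of $G[U_i \cap W]$. The parity of the distance from $v$ is a proper $2$-colouring of $G[U_i \cap R]$. Both are constant on the common part $U_i \cap L_d$, and every edge of $G$ lies within $R$ or within $W$. Therefore, $\chi(G[U_i]) \leq 2$.\medskip
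\\
\emph{Subcase 2.2: $k \geq 4$.} Consider a $k$-critical subgraph $H$ of $G$, and let $e$ be its diameter. As $H$ is not complete, $e \geq 2$ and $|V(H)| \geq k+1$. If $|V(H)| = k+1$, then the non-edges of $H$ form a matching, which has size $1$ as $\chi(H) = k$, so $H$ has a $k$-clique. Thus, $|V(H)| \geq k+2$. If $e \geq 3$, then the ends of a shortest path of length $e$ in $H$ have disjoint closed neighbourhoods in $H$, and the path has $e-3$ further vertices, so $|V(H)| \geq 2k+e-3$. In all cases, $|V(H)| \geq k+e$. Hence, if $|V(H)| \leq q$, then $e \leq d$ and Lemma~\ref{diam} applies.

We may therefore assume that every $k$-critical subgraph $H$ has more than $q$ vertices. By Brooks' Theorem~\cite{Br} (a connected graph $H$ that is neither complete nor an odd cycle has $\chi(H) \leq \Delta(H)$), some vertex of $H$ has $k$ neighbours in $H$. Starting with these $k+1$ vertices and adding $d-2$ vertices of $H$ as in the proof of Lemma~\ref{diam}, we obtain $q-1$ vertices of $H$ that are pairwise at distance at most $d$. Let $G'$ be the graph on $V(G)$ in which distinct vertices are adjacent if their distance in $G$ is at most $d$. Then, $V(H)$ contains the vertex set of a $(q-1)$-clique of $G'$. By Lemma~\ref{distone}, applied to $G'$ with $q-1$ in place of $k$, there is a colouring with $q$ colours such that, for each colour class $D$, the set $N_{G'}[D] = N_G^d[D]$ meets every $(q-1)$-clique of $G'$. It therefore meets every $k$-critical subgraph of $G$, so the colouring is good.
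\\
\\
\emph{Case 3: $k \geq 3$ and $G$ has a $k$-clique.} Let $K$ be its vertex set. Since $\Delta(G) \leq k$, each vertex of $K$ has at most one neighbour outside $K$. Thus,
\begin{equation} |V(H) \cap K| \geq k-1 \quad \mbox{for each $k$-critical subgraph $H$ that meets $K$.} \label{meet}
\end{equation}
Call a set $R$ \emph{suitable} if $K \subseteq R \subseteq V(G)$, $|R| \leq q$, $G[R]$ is connected, and, for each component $C$ of $G-K$, $R \cap V(C)$ is empty or induces a connected graph. Any suitable set $R$ can be enlarged to a suitable set of size $q$: if some component $C$ meets $R$ without being contained in it, then add a vertex of $C$ that has a neighbour in $R \cap V(C)$; otherwise, add a neighbour of $K$; and repeat. A suitable set $R$ of size $q$ has the following two properties.
\medskip

(a) \emph{Each component $C$ of $G-K$ contains at most one non-central vertex of $R$.} Let $R_C = R \cap V(C)$ and $p = |R_C|$. We may assume that $p \geq 1$, so some $y \in R_C$ has a neighbour in $K$. Each vertex of $R \backslash R_C$ is within distance $d-p$ of $K$, and hence within distance $d-p+2$ of $y$. Any two vertices of $R_C$ are at distance less than $d$. So the vertices of $R_C$ within distance $p-2$ of $y$ are central. As $G[R_C]$ is connected, this accounts for all but at most one vertex of $R_C$.
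\medskip

(b) \emph{If $x \in K$ has a neighbour $y \in R \backslash K$, then $x$ is central.} If $y$ is the only vertex of $R \backslash K$ with a neighbour in $K$, then the $d$ vertices of $R \backslash K$ induce a connected graph, so they are within distance $d-1$ of $y$. Otherwise, every vertex of $R$ is within distance $d-1$ of $K$. Either way, $R \subseteq N^d[x]$.
\medskip

By (a), we can apply Lemma~\ref{seed}, with $X$ consisting of $K$ and the central vertices, provided that each $k$-critical subgraph that meets $K$ contains a central vertex.\medskip
\\
\emph{Subcase 3.1: Some $w \in K$ has no neighbour outside $K$.} Take a suitable set $R$ of size $q$ and a vertex $x \in K$ with a neighbour in $R \backslash K$. By (b), $x$ is central. By (\ref{meet}), a $k$-critical subgraph that meets $K$ contains $x$ or $w$. If it contains $w$, then it contains all $k-1$ neighbours of $w$, including $x$. So Lemma~\ref{seed} applies.\medskip
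\\
\emph{Subcase 3.2: For some suitable set $R$, at least two edges join $K$ to $R \backslash K$.} We may assume that $|R| = q$. The ends of these edges in $K$ are distinct, and they are central by (b). By (\ref{meet}), Lemma~\ref{seed} applies.\medskip
\\
\emph{Subcase 3.3: Neither of the above holds.} Then, each $v \in K$ has exactly one neighbour $v'$ outside $K$, and $K \cup \{u', v'\}$ is not suitable for any distinct $u, v \in K$. Hence, the $k$ vertices $v'$ are distinct, are pairwise non-adjacent, and lie in the same component of $G-K$. Let $x$, $a$ and $b$ be distinct vertices of $K$. If $d \geq 3$, then we apply Lemma~\ref{diam} with $e=3$ and $B = K \cup \{x', a', b'\}$. Suppose $d=2$.

Suppose first that $b'$ is a cut vertex of $G$. As $G-K$ has a path from $b'$ to $x'$, every component of $G-b'$ contains a neighbour of $b'$ other than $b$. A $k$-critical subgraph containing $b'$ but not $b$ would contain all these neighbours (since $\Delta(G) \leq k$), and so it would have $b'$ as a cut vertex. Thus, each $k$-critical subgraph containing $b'$ contains $b$. For $R = K \cup \{x', b'\}$, all vertices of $K$ are central, so Lemma~\ref{seed} applies with $X = K \cup \{b'\}$.

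Now suppose that $b'$ is not a cut vertex. Let $y$ be a neighbour of $x'$ outside $K$; it is not one of the vertices $v'$. Let $R = K \cup \{y, x', a', b'\}$. Give the colours $3, 4, \dots, k+2$ to the vertices of $K$, with $c(x) = 3$, $c(a) = 4$ and $c(b) = k+2$, and let
\[ c(y) = 1, \qquad c(x') = c(b') = 2, \qquad c(a') = 3. \]
This colouring of $R$ is proper, and every vertex of $R \backslash \{b, b'\}$ is $1$-ascending. Since $N[b] \subseteq R$ and $b'$ is not a cut vertex, each component of $G-R$ has a neighbour in $R \backslash \{b, b'\}$. Extend $c$ by Lemma~\ref{extend}.

Each of $y$, $x'$, $a'$ and $b'$ sees the two colours following its own within distance $2$, so (\ref{range}) holds for every $v \notin K$. If $i \neq 1$, then $U_i \cap K = \emptyset$, so $\chi(G[U_i]) \leq k-1$. Finally, $x \notin U_1$, and $c$ properly colours $U_1 \backslash K$ with $2, \dots, k$. For $v \in K \backslash \{x\}$, let $A_v = \{2, \dots, k\} \backslash \{c(v')\}$. These $k-1$ sets have size at least $k-2$, and their union has size $k-1$ because $c(a') \neq c(b')$. By Hall's Theorem, they have distinct representatives. Using these as the colours of $K \backslash \{x\}$ shows that $\chi(G[U_1]) \leq k-1$. Therefore, $c$ is good.~\hfill{$\Box$}

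\section{Proof of Theorem~\ref{second}} \label{Proofsection2}

The argument here is a recolouring process, and it does not use Section~\ref{Proofsection}.
\\
\\
\textbf{Proof of Theorem~\ref{second}.} Suppose that the result fails for $G$. Then, for every function $c \colon V(G) \rightarrow [k]$, there are a colour $i$ and a subgraph $H$ of minimum degree at least $k-1$ (with $V(H) \neq \emptyset$) such that no vertex of $N_G[V(H)]$ has colour $i$. Start with any $c$. At each step $t = 1, 2, \dots$, take such a pair $(i_t, H_t)$ for the current colouring, select a vertex of $H_t$ that has so far been selected the fewest times, and change its colour to $i_t$.

Let $S$ be the set of vertices that are selected infinitely often. From some step $t_0$ onwards, only vertices of $S$ are selected, and each of them has already been selected more often than any vertex outside $S$. By the selection rule, $V(H_t) \subseteq S$ for each $t \geq t_0$. Choose $T$ such that every vertex of $S$ is selected at one of the steps $t_0, \dots, T-1$. For $v \in S$, let $t(v)$ be the last of these steps at which $v$ is selected, and let
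\[ Y_v = N_{H_{t(v)}}[v] \times \{i_{t(v)}\} \subseteq S \times [k]. \]
Then, $|Y_v| \geq k$. If $t(u) < t(v)$ and $i_{t(u)} = i_{t(v)}$, then $u$ still has this colour at step $t(v)$, so $N_G[u] \cap V(H_{t(v)}) = \emptyset$. Thus, the $|S|$ sets $Y_v$ are pairwise disjoint, and hence their union is $S \times [k]$. At the start of step $T$, each $v \in S$ has colour $i_{t(v)}$, so every vertex of $S$ has all $k$ colours in its closed neighbourhood. Since $V(H_T) \subseteq S$, this contradicts the choice of $(i_T, H_T)$.~\hfill{$\Box$}

\end{document}
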